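\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.5in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{Pluriclosed metrics on Oeljeklaus-Toma manifolds via affine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An Oeljeklaus-Toma (OT) manifold $X(K,U)$ is a torus bundle built from a number field $K$ and a group of units $U$. Otiman determined, in terms of multiplicative relations among the embeddings of $K$, when it carries a {\it pluriclosed} metric. We give a short proof of this criterion that uses only calculus in the standard coordinates, with no solvmanifold structure and no reduction to left-invariant metrics. Certain diagonal coefficients of a pluriclosed metric have {\it affine} mean values over the torus fibres, and the relations are read off from the coefficients of these affine functions. We also recover the fact that a pluriclosed OT manifold has type $(s,s)$.
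\end{abstract}

\maketitle

\section{Introduction}

Oeljeklaus-Toma (OT) manifolds are compact non-K\"ahler manifolds, constructed in \cite{OT} from number fields, whose two-dimensional members are Inoue-Bombieri surfaces. Whether such a manifold carries a given kind of Hermitian metric often depends on an arithmetic property of its defining data. For {\it pluriclosed} metrics, also called {\it strongly K\"ahler with torsion (SKT)}, this property was found by Otiman \cite{Oti}. The purpose of this note is to derive it by an elementary argument. We begin by fixing the notation.

\subsection{Definition of OT manifolds}

Let $K$ be a number field with real embeddings $\sigma_1,\ldots,\sigma_s$ and non-real embeddings $\sigma_{s+1},\ldots,\sigma_{s+2t}$, where $s,t\geq 1$ and $\sigma_{s+t+j}=\overline{\sigma}_{s+j}$. Write $\mathcal{O}_K$ for its ring of integers. A group $U$ of totally positive units is {\it admissible} if $u\mapsto(\log\sigma_1(u),\ldots,\log\sigma_s(u))$ maps it isomorphically onto a lattice of rank $s$ in $\mathbb{R}^s$.

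Let $\mathbb{H}$ be the upper half-plane. On $\mathbb{H}^s\times\mathbb{C}^t$ we use coordinates $w_k=x_k+\ii y_k$ for $1\leq k\leq s$ and $z_j$ for $1\leq j\leq t$. Elements $a\in\mathcal{O}_K$ and $u\in U$ act by
\begin{align*}
T_a(w,z)&=(w_1+\sigma_1(a),\ldots,w_s+\sigma_s(a),\,z_1+\sigma_{s+1}(a),\ldots,z_t+\sigma_{s+t}(a)),\\
R_u(w,z)&=(\sigma_1(u)w_1,\ldots,\sigma_s(u)w_s,\,\sigma_{s+1}(u)z_1,\ldots,\sigma_{s+t}(u)z_t).
\end{align*}
For admissible $U$, the quotient
\[
X(K,U):=(\mathbb{H}^s\times\mathbb{C}^t)/(U\ltimes\mathcal{O}_K)
\]
is a compact complex manifold \cite{OT}, the {\it OT manifold} of type $(s,t)$ attached to $K$ and $U$. We identify forms on it with forms on $\mathbb{H}^s\times\mathbb{C}^t$ invariant under all $T_a$ and $R_u$.

We shall use two properties of $U$. A totally positive unit has norm $1$, so
\begin{equation}\label{norm}
\prod_{k=1}^s\sigma_k(u)\,\prod_{j=1}^t|\sigma_{s+j}(u)|^2=1,\qquad \forall u\in U.
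\end{equation}
Since a lattice of rank $s$ spans $\mathbb{R}^s$, for real exponents $r_k$ we have
\begin{equation}\label{indep}
\prod_{k=1}^s\sigma_k(u)^{r_k}=1,\quad\forall u\in U\qquad\Longrightarrow\qquad r_1=\ldots=r_s=0.
\end{equation}

\subsection{Pluriclosed metrics on OT manifolds}

A Hermitian metric, identified with its fundamental form $\Omega$, is {\it pluriclosed} if $\partial\overline{\partial}\Omega=0$. Fino, Kasuya and Vezzoni \cite{FKV} studied this condition on OT manifolds of type $(s,1)$. The general case is the main theorem of \cite{Oti}, which we prove here:

\begin{theorem}[Otiman]\label{main}
For an OT manifold $X(K,U)$ of any type $(s,t)$, the conditions below are equivalent:
\begin{enumerate}
\item there is a pluriclosed metric on $X(K,U)$;
\item $s\leq t$, and the non-real embeddings can be numbered so that every $u\in U$ satisfies
\begin{equation}\label{cond}
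\sigma_j(u)|\sigma_{s+j}(u)|^2=1\quad\text{for }1\leq j\leq s,\qquad |\sigma_{s+j}(u)|=1\quad\text{for }s<j\leq t.
\end{equation}
\end{enumerate}
\end{theorem}

Examples satisfying \eqref{cond} exist for every $s$ by \cite{Dub}, and the pluriclosed flow on them is studied in \cite{FV} and \cite{SW}. Angella, Dubickas, Otiman and Stelzig \cite{ADOS} showed that \eqref{cond} forces $s=t$, and Kanda \cite[Appendix A]{Kan}, using ideas of Koizumi, gave a second proof of this. These two arguments are arithmetic and take Theorem \ref{main} as given.

The implication $(2)\Rightarrow(1)$ is checked on an explicit metric, which we take from \cite{Oti}. For $(1)\Rightarrow(2)$, the only earlier proof we know is the original one. It writes $X(K,U)$ as a quotient of a solvable Lie group, following Kasuya \cite{Kas}. It then makes the metric left-invariant, by Milnor's unimodularity result \cite{Mil} and the symmetrization of Belgun and Ugarte \cite{Bel,Uga}. Finally it computes $dd^c\Omega$ from the structure equations of an invariant co-frame and solves a quadratic system in the structure constants.

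Our proof needs none of these steps. We take the coefficient of $dz_j\wedge d\overline{z}_j$ in the given metric and average this one function over the torus fibres. The result is an affine function of $y$ (Lemma \ref{affine}). The group $U$ scales the monomials $1,y_1,\ldots,y_s$ by $1,\sigma_1,\ldots,\sigma_s$, so $|\sigma_{s+j}|^{-2}$ must be one of these characters, and \eqref{norm} does the rest.

Averaging over the fibres is not our idea. It goes back to the treatment of locally conformally K\"ahler metrics in \cite{OT}. The closest model is Vuletescu's proof of \cite[Lemma 2.1]{Vul}, where the K\"ahler equation on the cover makes the same mean values {\it constant}. What we add is the observation that the pluriclosed equation makes them {\it affine}, and that this already yields Theorem \ref{main}.

Section \ref{prelim} sets up the mean values. Section \ref{pluri} contains the proof of Theorem \ref{main}, followed by a short proof that $s=t$.

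\section{Preliminaries: The torus fibres}\label{prelim}

The Minkowski embedding $a\mapsto(\sigma_1(a),\ldots,\sigma_{s+t}(a))$ maps $\mathcal{O}_K$ onto a full lattice $\Lambda\subset\mathbb{R}^s\times\mathbb{C}^t$. Thus $(\mathbb{H}^s\times\mathbb{C}^t)/\mathcal{O}_K$ is the product of the orthant $\mathbb{R}^s_{>0}$, with coordinate $y$, and the compact torus $\mathbb{T}:=(\mathbb{R}^s\times\mathbb{C}^t)/\Lambda$, with coordinates $(x,z)$. Let $\mu$ be Lebesgue measure on $\mathbb{T}$. For a smooth $\mathcal{O}_K$-invariant function $f$, set
\[
\mean{f}(y):=\int_{\mathbb{T}}f(x+\ii y,z)\,d\mu(x,z).
\]

Derivatives in $y$ commute with this integral, and a derivative of a periodic function along $\mathbb{T}$ integrates to zero. Since $\partial_{w_k}=\frac12(\partial_{x_k}-\ii\partial_{y_k})$ and $\partial_{\overline{w}_l}=\frac12(\partial_{x_l}+\ii\partial_{y_l})$, this gives
\begin{equation}\label{deriv}
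\mean{\partial_{z_j}f}=\mean{\partial_{\overline{z}_j}f}=0,\qquad
\mean{\partial_{w_k}\partial_{\overline{w}_l}f}=\tfrac14\,\partial_{y_k}\partial_{y_l}\mean{f}.
\end{equation}
For $u\in U$, the map $R_u$ acts linearly on $(x,z)$ and maps $\Lambda$ onto itself, because $u\mathcal{O}_K=\mathcal{O}_K$. It therefore induces an automorphism of $\mathbb{T}$ preserving $\mu$, and
\begin{equation}\label{equiv}
\mean{f\circ R_u}(y)=\mean{f}(\sigma_1(u)y_1,\ldots,\sigma_s(u)y_s).
\end{equation}

\section{Pluriclosed metrics}\label{pluri}

We write a Hermitian metric on $X(K,U)$ as $\Omega=\ii\sum g_{\alpha\overline{\beta}}\,d\alpha\wedge d\overline{\beta}$, where $\alpha$ and $\beta$ run over the coordinates $w_1,\ldots,w_s,z_1,\ldots,z_t$. The $T_a$ are translations, so every $g_{\alpha\overline{\beta}}$ is $\mathcal{O}_K$-invariant, and so are its derivatives. In particular we may define the positive functions
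\[
h_j:=\mean{g_{z_j\overline{z}_j}}\colon\mathbb{R}^s_{>0}\to\mathbb{R}_{>0},\qquad 1\leq j\leq t.
\]

\begin{lemma}\label{affine}
If $\Omega$ is pluriclosed, then each $h_j$ is an affine function of $y$.
\end{lemma}

\begin{proof}
Let $1\leq k,l\leq s$. The vanishing of the coefficient of $dw_k\wedge d\overline{w}_l\wedge dz_j\wedge d\overline{z}_j$ in $\partial\overline{\partial}\Omega$ reads
\[
\partial_{w_k}\partial_{\overline{w}_l}\,g_{z_j\overline{z}_j}
=\partial_{z_j}\partial_{\overline{w}_l}\,g_{w_k\overline{z}_j}
+\partial_{\overline{z}_j}\partial_{w_k}\,g_{z_j\overline{w}_l}
-\partial_{z_j}\partial_{\overline{z}_j}\,g_{w_k\overline{w}_l}.
\]
Each term on the right is a derivative in $z_j$ or $\overline{z}_j$. Taking mean values and using \eqref{deriv}, we get $\partial_{y_k}\partial_{y_l}h_j=0$. So $h_j$ has zero Hessian on the convex set $\mathbb{R}^s_{>0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
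$(2)\Rightarrow(1)$. By \eqref{cond}, the positive form
\[
\Omega=\ii\sum_{k=1}^s\frac{dw_k\wedge d\overline{w}_k}{y_k^2}+\ii\sum_{j=1}^s y_j\,dz_j\wedge d\overline{z}_j+\ii\sum_{j=s+1}^t dz_j\wedge d\overline{z}_j
\]
is invariant under all $T_a$ and $R_u$. The first and third sums are closed, and $\partial\overline{\partial}y_j=0$. Hence $\partial\overline{\partial}\Omega=0$.

$(1)\Rightarrow(2)$. Let $\Omega$ be pluriclosed and fix $j\in\{1,\ldots,t\}$. The invariance $R_u^*\Omega=\Omega$ gives $|\sigma_{s+j}(u)|^2\,(g_{z_j\overline{z}_j}\circ R_u)=g_{z_j\overline{z}_j}$. By Lemma \ref{affine} we can write $h_j=c_0+\sum_{k=1}^s c_ky_k$. Taking mean values and using \eqref{equiv}, we obtain
\[
|\sigma_{s+j}(u)|^2\Big(c_0+\sum_{k=1}^s c_k\,\sigma_k(u)\,y_k\Big)=c_0+\sum_{k=1}^s c_k\,y_k,\qquad\forall u\in U,\ \forall y\in\mathbb{R}^s_{>0}.
\]
As $h_j>0$, there is an index $k(j)\in\{0,1,\ldots,s\}$ with $c_{k(j)}\neq0$. With the convention $\sigma_0(u):=1$, comparing the corresponding coefficients gives
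\begin{equation}\label{pair}
\sigma_{k(j)}(u)\,|\sigma_{s+j}(u)|^2=1,\qquad\forall u\in U.
\end{equation}

Now multiply \eqref{pair} over all $j$ and compare with \eqref{norm}:
\[
\prod_{j=1}^t\sigma_{k(j)}(u)=\prod_{k=1}^s\sigma_k(u),\qquad\forall u\in U.
\]
By \eqref{indep}, each of $1,\ldots,s$ occurs exactly once among $k(1),\ldots,k(t)$, and the remaining values are $0$. So $s\leq t$, and after renumbering, $k(j)=j$ for $j\leq s$ and $k(j)=0$ for $j>s$. Then \eqref{pair} is \eqref{cond}.
\end{proof}

\begin{remark}
The component of $\partial\overline{\partial}\Omega$ used above is the one isolated in \cite{Oti}. For a left-invariant metric, $h_j$ is a multiple of $\prod_k y_k^{-b_{kj}}$, where the $b_{kj}$ are the structure constants of that paper. Its equations $b_{kj}(b_{kj}+1)=0$ and $b_{kj}b_{lj}=0$ for $k\neq l$ say exactly that this monomial has zero Hessian.
\end{remark}

For completeness we deduce the sharper form of the criterion from \cite{ADOS}. The method, which is to conjugate a multiplicative relation and compare absolute values, is standard in this subject (see \cite{Vul,ADOS}), and we claim no novelty for it.

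\begin{corollary}[Angella, Dubickas, Otiman, Stelzig]
If $X(K,U)$ has a pluriclosed metric, then $s=t$.
\end{corollary}

\begin{proof}
Suppose $t>s$. Then $\sigma_{s+t}\sigma_{s+2t}=|\sigma_{s+t}|^2=1$ on $U$, by \eqref{cond}. The Galois group of the normal closure of $K$ in $\mathbb{C}$ permutes the embeddings transitively, so it contains an element $\tau$ with $\tau\circ\sigma_{s+t}=\sigma_1$. The embedding $\sigma':=\tau\circ\sigma_{s+2t}$ then satisfies $|\sigma'|=\sigma_1^{-1}$ on $U$. But by \eqref{cond}, the absolute value of any embedding agrees on $U$ with $\sigma_k$, $\sigma_k^{-1/2}$ or $1$, for some $1\leq k\leq s$. By \eqref{indep}, none of these equals $\sigma_1^{-1}$, a contradiction.
\end{proof}

\end{document}
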